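\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
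\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Maximal submodules of the Hardy space over the infinite polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximal invariant subspaces of the Hardy and Bergman spaces of the disc have codimension one. In several variables, the same question is the invariant subspace problem for the compressions of the shifts to a quotient module. We solve it, in the negative, for the Hardy space over the infinite polydisc, that is, for the Hardy space of Dirichlet series. We construct a submodule of infinite codimension on whose quotient every non-constant monomial acts without non-trivial closed invariant subspaces. Such submodules approximate every submodule defined by a set of zeros. It follows that commuting operators without invariant subspaces can generate a Parseval frame from one vector, and that $L^2(0,1)$ has a maximal dilation-invariant subspace of infinite codimension.
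\end{abstract}

\maketitle

\section{Introduction}

Consider a Hilbert space of analytic functions on which the coordinate functions are bounded multipliers. A closed subspace that is invariant under all of them is called a \emph{submodule}. A proper submodule is \emph{maximal} if no submodule lies strictly between it and the whole space. The functions that vanish at a given point form a maximal submodule of codimension one. The maximal submodule problem asks whether this is the only possible codimension, as it is for maximal ideals of a unital commutative Banach algebra.

For the Hardy space $H^2(\DD^d)$, $1\le d\le\infty$, this is also a question about frames. The compressions of the shifts to the orthogonal complement of a submodule generate a Parseval frame from a single vector. Up to similarity, every frame $\{T^\alpha w\}_\alpha$ generated by $d$ commuting operators arises in this way; see \cite{CHP,ACCP,BHKLL}, and \cite{ACKM} for the role of these frames in dynamical sampling. So the problem is to decide whether commuting operators that generate such a frame in an infinite-dimensional space must have a common non-trivial closed invariant subspace.

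For $d=1$ the answer is affirmative, by Beurling's theorem \cite{Be}. Hedenmalm \cite{He} proved the corresponding statement for the Bergman space, and his result was extended to wide classes of shifts and contractions in \cite{At,Tr,GHH}. For $d=2$ the question is Problem~6 in Yang's survey \cite{Ya}. There, an affirmative answer is recorded when the submodule $\cM$ is generated by an inner function, when one of the compressions has norm less than one, and when $\cM\ominus(z_1\cM+z_2\cM)$ has dimension at least two. Invariant subspaces of tensor products of one-variable quotient modules are studied in \cite{SSS}.

In this paper we treat the case $d=\infty$. Here the Hardy space is the space of Dirichlet series with square summable coefficients. Its submodules correspond to the subspaces of $L^2(0,1)$ that are invariant under the dilations $f(x)\mapsto f(nx)$, which are the subject of the completeness problem of Wintner and Beurling \cite{HLS,Ni}.

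Our main result, Theorem \ref{thm:main}, says that \emph{$H^2(\DD^\infty)$ has maximal submodules of infinite codimension}. In fact, the compression of each non-constant monomial to the quotient has, by itself, no non-trivial closed invariant subspace. Moreover, the projection onto any submodule defined by a non-empty set of zeros is a strong limit of projections onto submodules of this kind. We know of no earlier example of a maximal submodule of infinite codimension in the scalar Hardy space of a polydisc. The cases $2\le d<\infty$, including the one stated in \cite{Ya}, are not decided here; see Remark \ref{rem:final}.

Any such example contains a counterexample to the invariant subspace problem in Hilbert space. The first one was found recently in \cite{Cl}, after the solution of the hyperinvariant subspace problem in \cite{OA}; see \cite{Ta} for an exposition and \cite{Ba,KL} for refinements. Together with Rota's model \cite{Ro}, it gives a maximal invariant subspace of infinite codimension for a shift of \emph{infinite multiplicity}, which amounts to a frame with infinitely many generators. The difficulty in our problem is that only one generator is allowed, so the whole frame has to be produced by operators in the commutant.

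The new ingredient is a completion theorem in finite dimensions, Proposition \ref{prop:completion}. It says that finitely many generators can be traded for one, with almost no change in the frame operator, if we add new commuting operators and a summand on which the old ones are normal. It rests on an elementary fact about exponentials of Laurent polynomials with positive coefficients: all their coefficients except the constant one can be made much larger, while the constant one hardly moves.

Our way of removing invariant subspaces is taken from \cite{Cl}, as presented in \cite{Ta,KL}. This includes the repeated doubling of the space, the almost independent action of polynomials on the two copies, and the final averaging over all copies. We need a version of the doubling for commuting tuples with arbitrary finite spectra. We derive it from the classical approximation of self-adjoint operators by nilpotent ones \cite{Hed,Her,Ka}. All the proofs are given in full.

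Section \ref{sec:prelim} fixes the notation and recalls how a frame of orbits gives a submodule. Section \ref{sec:finite} contains the two finite-dimensional constructions, completion and doubling. In Section \ref{sec:main} we iterate them and prove the main theorem and its consequences.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and separable, and direct sums are orthogonal. We write $\cB(\HH)$ for the bounded operators on $\HH$, $P_{\cN}$ for the orthogonal projection onto $\cN$, and $w\otimes w$ for the operator $x\mapsto\langle x,w\rangle w$. The spectrum and the spectral radius of $A$ are denoted by $\sigma(A)$ and $r(A)$. A family $\{v_i\}$ is a \emph{frame} of $\HH$ with bounds $a,b>0$ if $a\|x\|^2\le\sum_i|\langle x,v_i\rangle|^2\le b\|x\|^2$ for all $x\in\HH$. It is a \emph{Parseval frame} if $a=b=1$.

An operator $A$ is \emph{transitive} if it has no closed invariant subspace other than $\{0\}$ and $\HH$. Equivalently, for all unit vectors $x,y$ there is a polynomial $q$ with $\langle q(A)x,y\rangle\neq0$. A \emph{diagonal algebra} on a finite-dimensional space is the algebra of all operators that are diagonal in a fixed basis, which need not be orthogonal.

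\subsection{Submodules and frames of orbits}

Let $\N_0^{(\infty)}$ be the set of finitely supported sequences of non-negative integers. We regard $\N_0^n$ as a subset of it. The space $H^2(\DD^\infty)$ is the Hilbert space with orthonormal basis $\{z^\alpha:\alpha\in\N_0^{(\infty)}\}$. Its elements are functions on $\DD^\infty_2:=\DD^{\N}\cap\ell^2$, and $f(\la)=\langle f,k_\la\rangle$, where $k_\la=\sum_\alpha\overline{\la}^{\alpha}z^\alpha$. For $\Lambda\subseteq\DD^\infty_2$, we denote by $\cM_\Lambda$ the submodule of functions that vanish on $\Lambda$.

Given a submodule $\cM$, its \emph{quotient module} is $\cN=\cM^\perp$. It carries the commuting contractions $S_jf=P_{\cN}(z_jf)$, $j\ge1$, which satisfy $S^\alpha P_{\cN}f=P_{\cN}(z^\alpha f)$.

The next lemma is the model for frames of orbits used in \cite{CHP} for one operator and in \cite{ACCP,BHKLL} for several commuting operators.

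\begin{lemma}\label{lem:model}
Let $L_1,L_2,\dots\in\cB(\HH)$ commute, let $w\in\HH$ and $0<\delta<1$. Assume that $\{L^\alpha w:\alpha\in\N_0^{(\infty)}\}$ is a frame of $\HH$ with bounds $1-\delta$ and $1+\delta$. Then there are a quotient module $\cN$ and an isomorphism of $\cN$ onto $\HH$ that intertwines $S_j$ and $L_j$ for every $j$. Moreover, for all $\alpha,\beta$,
\[
|\langle P_{\cN}z^\alpha,z^\beta\rangle-\langle L^\alpha w,L^\beta w\rangle|\le\delta .
\]
\end{lemma}

\begin{proof}
The synthesis operator $C:H^2(\DD^\infty)\to\HH$, $Cz^\alpha=L^\alpha w$, is bounded and onto, and $C(z_jf)=L_jCf$. Hence $\cM=\ker C$ is a submodule, and $C$ restricts to an isomorphism on $\cN=\cM^\perp$ with $CS_j=L_jC|_{\cN}$. The frame bounds give $(1-\delta)P_{\cN}\le C^*C\le(1+\delta)P_{\cN}$, which implies the estimate.
\end{proof}

\subsection{Stable tuples}

A \emph{stable tuple} is a finite sequence $T=(T_1,\dots,T_n)$ of commuting operators on a finite-dimensional Hilbert space with $r(T_j)<1$ for every $j$. For such a tuple we put
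\[
\Sigma_T(X)=\sum_{\alpha\in\N_0^n}T^\alpha X(T^\alpha)^*.
\]
The map $\Sigma_T$ preserves the order, and $\Sigma_T(w\otimes w)$ is the frame operator of the orbit of $w$. If the concatenation $(T,Y)$ is a stable tuple, then $\Sigma_{(T,Y)}=\Sigma_T\circ\Sigma_Y$. For a stable tuple $N$ of normal operators,
\begin{equation}\label{eq:normal}
\Sigma_N(D_N)=I,\qquad\text{where } D_N:=\prod_j(I-N_jN_j^*).
\end{equation}
We will need estimates that do not depend on the dimension.

\begin{lemma}\label{lem:cont}
Let $T$ be a stable $n$-tuple with $\|T_j^k\|\le C\theta^k$ for all $j$ and all $k\ge0$, where $0<\theta<1$. Then $\|\Sigma_T(X)\|\le C^{2n}(1-\theta^2)^{-n}\|X\|$. If $T'$ is a commuting $n$-tuple with $\|T_j'-T_j\|\le\eta$ for all $j$, and $\theta_1:=\theta+C\eta<1$, then $T'$ is stable and
\[
\|\Sigma_{T'}(X)-\Sigma_T(X)\|\le C^{2n}\big((1-\theta_1^2)^{-n}-(1-\theta^2)^{-n}\big)\|X\|.
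\]
\end{lemma}

\begin{proof}
The first estimate is immediate. Write $T_j'=T_j+E_j$. In the expansion of $(T_j')^k$ there are $\binom ki$ words with $i$ factors $E_j$, and each has norm at most $C\theta^{k-i}(C\eta)^i$. Thus $\|(T'_j)^k\|\le C\theta_1^k$. In the same way, the words of $(T')^\alpha X((T')^\alpha)^*$ that contain some $E_j$ or $E_j^*$ have total norm at most $C^{2n}(\theta_1^{2|\alpha|}-\theta^{2|\alpha|})\|X\|$. It remains to sum over $\alpha$.
\end{proof}

Every stable tuple $T$ admits such constants $C$ and $\theta$. The same constants serve for $T\oplus N$ and $T\oplus T\oplus N$, whenever $N$ is a commuting tuple with $\|N_j\|\le r(T_j)$.

\section{Orbits in finite dimensions}\label{sec:finite}

All the Hilbert spaces in this section are finite-dimensional. If $T$ is a stable tuple and $\Delta\ge w\otimes w$, then $\Sigma_T(\Delta)$ is the frame operator of the orbits of a finite set of vectors that contains $w$. Our first goal is to obtain almost the same operator from the orbit of $w$ alone.

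\subsection{Exponentials of Laurent polynomials}

We call a Laurent polynomial \emph{positive} if all its coefficients are non-negative. If $\ell$ and $h$ are positive, then each Laurent coefficient of $e^{\ell+h}$ is at least the corresponding coefficient of $(1+h)e^{\ell}$.

\begin{lemma}\label{lem:scalar}
Let $\ell$ be a positive Laurent polynomial such that all the coefficients of $e^{\ell(\zeta)}=\sum_{q\in\Z}a_q\zeta^q$ are strictly positive, and let $\eps>0$. Then there is a positive Laurent polynomial $h$ such that the coefficients $a_q'$ of $e^{\ell+h}$ satisfy
\[
a_0\le a_0'\le a_0+\eps\qquad\text{and}\qquad a_q'\ge a_q/\eps\quad\text{for every }q\ne0 .
\]
\end{lemma}

\begin{proof}
\emph{One coefficient.} We first show that, for a fixed $q\neq0$, we can make $a_q'$ as large as we like while $a_0'-a_0$ is as small as we like. Replacing $\zeta$ by $1/\zeta$ if necessary, assume that $q<0$.

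Since $e^\ell$ is holomorphic in $\CC\setminus\{0\}$, the positive numbers $a_b^{1/b}$ tend to zero as $b\to+\infty$. Hence there are arbitrarily large $b$ such that $s:=a_b^{1/b}$ satisfies $a_{b'}\le s^{b'}$ for all $b'\ge b$. For such a $b$ and for $t>0$, put $c=b+|q|$ and $h(\zeta)=ts^{-c}\zeta^{-c}$. Then
\[
a_0'=\sum_{k\ge0}\frac{t^ks^{-kc}}{k!}\,a_{kc}\le a_0+e^t-1,
\qquad
a_q'\ge ts^{-c}a_b=ts^{-|q|}.
\]
We choose first $t$ small and then $b$ large, so that $s$ is small.

\emph{All coefficients.} Write $\ell=\sum_{|j|\le m}\ell_j\zeta^j$. Differentiating $e^\ell$ we get $qa_q=\sum_jj\ell_ja_{q-j}$. So the $q$th coefficient of $\ell e^\ell$ is at least $|q|a_q/m$. Choose $t>0$ so small that the constant coefficient of $e^{\ell+t\ell}$ is at most $a_0+\eps/2$. Its $q$th coefficient is at least $t|q|a_q/m$, and this is at least $a_q/\eps$ when $|q|\ge m/(t\eps)$.

Only finitely many $q\ne0$ remain. We treat them one after another by the first part, applied each time to the current exponent, and we let the constant coefficient grow by at most $\eps/2$ in total. No coefficient decreases in this process, so the lemma follows.
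\end{proof}

We now pass to matrices. We denote by $\circ$ the entrywise product, and by $J$ the matrix all of whose entries are $1$.

\begin{lemma}\label{lem:matrix}
Let $\Gamma$ be a positive semidefinite $d\times d$ matrix and $\eta>0$. There is a Laurent polynomial $B(\zeta)=\sum_qB_q\zeta^q$ with positive semidefinite $d\times d$ coefficients whose entrywise exponential $\sum_{q\in\Z}K_q\zeta^q$ has the following properties:
\begin{enumerate}[label=\roman*)]
\item every entry of $K_0-J-\Gamma$ has modulus at most $\eta$;
\item if $q\neq0$, then $K_q(i,i)>0$ for all $i$, and for $i\neq j$,
\[
|K_q(i,j)|\le\eta\,K_q(i,i)^{1/2}K_q(j,j)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After adding a small multiple of the identity to $\Gamma$, we may assume that $\Gamma(i,i)>0$ for all $i$. Let $B^1(\zeta)=J\zeta+m!\,\Gamma\zeta^{-m}$, and let $K_q^1$ be the coefficients of its entrywise exponential. They are positive semidefinite by the Schur product theorem, and
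\[
K_0^1(i,j)=\sum_{k\ge0}\frac{(m!)^k}{(km)!}\,\frac{\Gamma(i,j)^k}{k!}.
\]
For $k\ge2$ we have $(m!)^k/(km)!\le\binom{2m}{m}^{-1}$. So we can fix $m$ such that the entries of $K_0^1-J-\Gamma$ have modulus at most $\eta/2$.

Every integer has the form $k-mk'$ with $k,k'\ge0$, and therefore $K^1_q(i,i)>0$ for all $q$ and $i$. Apply Lemma \ref{lem:scalar}, with $\eps=\eta/2$, to the $i$th diagonal entry of $B^1$, and call $h_i$ the resulting polynomial. Put $B=B^1+\diag(h_1,\dots,h_d)$. Then i) holds, because the off-diagonal entries of the exponential have not changed. For the same reason, when $q\neq0$ and $i\ne j$,
\[
|K_q(i,j)|^2=|K_q^1(i,j)|^2\le K_q^1(i,i)K_q^1(j,j)\le\eta^2K_q(i,i)K_q(j,j). \qedhere
\]
\end{proof}

\subsection{Completion of an orbit}

We are ready to replace several generators by one.

\begin{proposition}\label{prop:completion}
Let $\cD$ be the diagonal algebra of a basis $e_1,\dots,e_d$ of $\HH$, and let $w=e_1+\dots+e_d$. Let $T$ be a stable tuple in $\cD$, let $\Delta\ge w\otimes w$, and let $\eps>0$. Then there are a space $\cR$, a homomorphism $\rho:\cD\to\cB(\cR)$ and a non-empty stable tuple $Y$ on $\HH\oplus\cR$ such that:
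\begin{enumerate}[label=\roman*)]
\item $\rho(A)$ is normal and $\sigma(\rho(A))=\sigma(A)$ for every $A\in\cD$;
\item the entries of $Y$ and the operators $A\oplus\rho(A)$, $A\in\cD$, belong to one diagonal algebra;
\item the tuple $X=(T\oplus\rho(T),Y)$ satisfies $\|\Sigma_X(w\otimes w)-\Sigma_T(\Delta)\oplus I_{\cR}\|\le\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V:\CC^d\to\HH$ send the canonical basis to $e_1,\dots,e_d$. Then $VJV^*=w\otimes w$, so $\Delta=V(J+\Gamma)V^*$ with $\Gamma\ge0$. Let $\eta>0$, and take $B_q$ and $K_q$ from Lemma \ref{lem:matrix}. For $m\ge2$ and $s\in\Z_m=\Z/m\Z$, put
\[
K_{[s]}=\sum_{q\equiv s \ (\mathrm{mod}\ m)}K_q .
\]
Since $\sum_q\|K_q\|<\infty$, we can fix $m$ so that $\|K_{[0]}-J-\Gamma\|\le2d\eta$. For $s\ne0$, the Cauchy--Schwarz inequality shows that $K_{[s]}$ inherits property ii) of Lemma \ref{lem:matrix}. Thus, if $E_s$ is the diagonal part of $K_{[s]}$,
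\begin{equation}\label{eq:flat}
\|E_s^{-1/2}K_{[s]}E_s^{-1/2}-I\|\le d\eta,\qquad s\neq0 .
\end{equation}

We first realize $\bigoplus_sK_{[s]}$ as a limit of frame operators on $\bigoplus_{s\in\Z_m}\CC^d=\CC^d\otimes\ell^2(\Z_m)$. Decompose the matrices $B_q$ into terms of rank one, so that $B(\zeta)=\sum_lg_lg_l^*\zeta^{q_l}$ is a finite sum with $g_l\in\CC^d$. Let $U$ be the cyclic shift on $\ell^2(\Z_m)$, and define
\[
Q_l=\diag(g_l)\otimes U^{q_l},\qquad \Phi_l(M)=Q_lMQ_l^* .
\]
The maps $\Phi_l$ commute. Their sum $\Phi$ acts on block diagonal operators by
\[
\Phi\Big(\bigoplus_sM_s\Big)=\bigoplus_s\sum_qB_q\circ M_{s-q}.
\]
Let $v$ be the vector equal to $(1,\dots,1)$ in the summand $s=0$ and to zero in the others. Then $v\otimes v=J\oplus0\oplus\dots\oplus0$, and $J$ is the unit for $\circ$. It follows that $e^{\Phi}(v\otimes v)=\bigoplus_sK_{[s]}$.

Let $Q^{[\nu]}$ be the tuple in which each operator $\nu^{-1/2}Q_l$ is repeated $\nu$ times. It is stable for large $\nu$, and as $\nu\to\infty$,
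\begin{equation}\label{eq:limit}
\Sigma_{Q^{[\nu]}}(v\otimes v)=\prod_l\big(\mathrm{id}-\nu^{-1}\Phi_l\big)^{-\nu}(v\otimes v)\longrightarrow\bigoplus_sK_{[s]}.
\end{equation}

Next we change the inner product. The tuple $N=V^{-1}TV$ consists of diagonal matrices; let $D_N$ be as in \eqref{eq:normal}. Put
\[
\cR=\bigoplus_{s\ne0}\CC^d,\qquad \rho(A)=\bigoplus_{s\neq0}V^{-1}AV,\qquad W=V\oplus\bigoplus_{s\ne0}D_N^{1/2}E_s^{-1/2},
\]
and $Y=WQ^{[\nu]}W^{-1}$. Property i) is clear, and $Wv=w$. Since diagonal matrices commute,
\[
W(V^{-1}AV\otimes I)W^{-1}=A\oplus\rho(A),\qquad A\in\cD .
\]
The operators $V^{-1}AV\otimes I$ and $Q_l$ are diagonal in the tensor product of the canonical basis with a basis of eigenvectors of $U$. This gives ii).

By \eqref{eq:flat} and \eqref{eq:limit}, for $\nu$ large enough,
\[
\|\Sigma_Y(w\otimes w)-\Delta\oplus D_{\rho(T)}\|\le 2d\eta\,(1+\|V\|^2).
\]
We apply $\Sigma_{T\oplus\rho(T)}$ to the operator on the left. By \eqref{eq:normal}, the result is the difference in iii). By Lemma \ref{lem:cont}, the norm of this map is bounded in terms of $T$ only. Hence iii) holds if $\eta$ was chosen small enough.
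\end{proof}

\subsection{Blocks and doubling}

The operators added in Proposition \ref{prop:completion} can have disconnected spectra, and the resulting invariant subspaces survive small perturbations. To return to one-point spectra we use a finite-dimensional form of the results of \cite{Hed,Her}. The matrix in the proof is the classical example for triangular truncation, cf.\ \cite{Ka}.

\begin{lemma}\label{lem:nilpotent}
Let $Z_0$ be a diagonalizable operator with $\sigma(Z_0)\subset[0,1]$, and let $\eps>0$. There is a self-adjoint contraction $N$ on some finite-dimensional space such that $Z_0\oplus N$ is within $\eps$ of a nilpotent operator.
\end{lemma}

\begin{proof}
Let $W$ be the nilpotent $m\times m$ matrix with entries $1/(j-k)$ for $j>k$ and zero otherwise. The matrix $W-W^*$ is a section of the Toeplitz matrix with symbol $i(\pi-t)$, $0<t<2\pi$, so its norm is at most $\pi$. The matrix $(W+W^*)/2$ is symmetric with non-negative entries, so its norm $\mu$ is an eigenvalue. Testing on a constant vector gives $\mu\ge\log m-1$. Hence $A=(W+W^*)/(2\mu)$ is a self-adjoint contraction, $1\in\sigma(A)$, and $\|A-W/\mu\|\le\eta:=\pi/(2\mu)$.

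Every $t\in[0,1]$ is within $\eta$ of $\sigma(A)$. Indeed, otherwise the line $\operatorname{Re}z=t$ misses the spectrum of every matrix on the segment from $A$ to $W/\mu$. The number of eigenvalues to the right of that line is then constant along the segment. But it is positive for $A$ and zero for $W/\mu$.

Moving one eigenvalue of $A$ to $t$, we find a self-adjoint contraction $N_t$ such that $t\oplus N_t$ is within $2\eta$ of a nilpotent operator. Write $Z_0=VDV^{-1}$ with $D$ a diagonal matrix. Taking direct sums, we get $N$ such that $D\oplus N$ is within $2\eta$ of a nilpotent operator. Conjugation by $V\oplus I$ multiplies this distance by at most a constant that does not depend on $m$, and $\eta\to0$ as $m\to\infty$.
\end{proof}

For a nilpotent operator $Z$, we denote by $\cA_0(Z)$ the algebra of polynomials in $Z$ without constant term.

\begin{definition}\label{def:block}
A \emph{block} is a quintuple $(\HH,Z,T,w,\Delta)$, where $Z\in\cB(\HH)$ is nilpotent, $w\in\HH$ is non-zero, $\Delta\ge w\otimes w$, and $T=(T_1,\dots,T_n)$ is a stable tuple of polynomials in $Z$. We also require that $Z$ be a polynomial in $T^\alpha$ for every non-zero $\alpha\in\N_0^n$. We write $\la_j$ for the only eigenvalue of $T_j$.
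\end{definition}

For a space of the form $\cE\oplus\cE\oplus\cR$, we let $\iota$ be the isometry
\[
\iota:\cE\to\cE\oplus\cE\oplus\cR,\qquad \iota x=2^{-1/2}(x,x,0).
\]
We say that an operator $Z$ \emph{links the two copies of $\cE$} if, whenever the first component of $x$ and the second component of $y$ are non-zero, there is $k\ge1$ with $\langle Z^kx,y\rangle\ne0$.

\begin{proposition}\label{prop:doubling}
Let $\cD$ be a diagonal algebra on $\cE$, let $X$ be a stable $n$-tuple in $\cD$, and let $A_1,\dots,A_d\in\cD$. Let $w\in\cE$ be non-zero and put $F=\Sigma_X(w\otimes w)$. For every $\eps>0$ there is a block $(\cE\oplus\cE\oplus\cR,Z,T,\iota w,\Delta)$, with $T$ of length $n$, such that:
\begin{enumerate}[label=\roman*)]
\item $Z$ links the two copies of $\cE$;
\item $\|T_j-X_j\oplus X_j\oplus N_j\|\le\eps$, where $N_j$ is normal and its spectrum lies in the convex hull of $\sigma(X_j)$;
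\item $A_i\oplus0\oplus0$ and $0\oplus A_i\oplus0$ are within $2r(A_i)+\eps$ of $\cA_0(Z)$;
\item $\|\Sigma_T(\Delta)-F\oplus F\oplus I\|\le\eps$ and $\|\iota^*\Sigma_T(\iota w\otimes\iota w)\iota-F\|\le\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\eta\le\eps/2$. Choose $Z_+,Z_-\in\cD$ such that $Z_+\oplus Z_-$ has $2\dim\cE$ distinct eigenvalues, all in $[0,1]$. Let $B$ run over the finite list of operators $X_j\oplus X_j$, $A_i\oplus0$ and $0\oplus A_i$. Piecewise linear interpolation gives a continuous function $f_B$ from $[-1,1]$ to the convex hull of $\sigma(B)$ with $f_B(Z_+\oplus Z_-)=B$. By the Weierstrass theorem there is a polynomial $p_B$ such that
\[
\|p_B(Z_+\oplus Z_-\oplus N)-B\oplus f_B(N)\|<\eta/2
\]
for every self-adjoint contraction $N$.

Polynomials are uniformly continuous on bounded sets of operators, independently of the dimension. So there is $\gamma>0$, not depending on $N$, such that
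\begin{equation}\label{eq:approx}
\|p_B(Z)-B\oplus f_B(N)\|<\eta
\end{equation}
for all $B$ in the list, whenever $\|Z-Z_+\oplus Z_-\oplus N\|\le\gamma$.

By Lemma \ref{lem:nilpotent}, there are self-adjoint contractions $N_\pm$ on spaces $\cR_\pm$, and nilpotent operators $W_\pm$ on $\cE\oplus\cR_\pm$ within $\gamma/2$ of $Z_\pm\oplus N_\pm$. Put $\cR=\cR_+\oplus\cR_-$ and $N=N_+\oplus N_-$. Choose orthonormal bases in which $W_+$ and $W_-$ are strictly lower triangular, and list the basis for $W_+$ first. Let $Z$ be a strictly lower triangular operator within $\gamma/2$ of $W_+\oplus W_-$ whose first subdiagonal has no zero entry. Then \eqref{eq:approx} holds.

To check i), take $x$ with non-zero first component and $y$ with non-zero second component. Let $a$ be the index of the first non-zero coordinate of $x$, and $b$ that of the last non-zero coordinate of $y$. The index $a$ belongs to the basis for $W_+$ and $b$ to the basis for $W_-$, so $a<b$. The first non-zero coordinate of $Z^{b-a}x$ has index $b$. Therefore $\langle Z^{b-a}x,y\rangle\ne0$.

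For $B=X_j\oplus X_j$, write $p_j=p_B$, $N_j=f_B(N)$ and $T_j=p_j(Z)$. We perturb the two lowest coefficients of each $p_j$, keeping \eqref{eq:approx}, so that $p_j(0)\ne0$ and the numbers $p_j'(0)/p_j(0)$ are linearly independent over $\mathbb Q$. Then $\prod_jp_j^{\alpha_j}$ has non-zero derivative at the origin for every $\alpha\ne0$. Since $Z$ is nilpotent, a Taylor polynomial of the local inverse expresses $Z$ as a polynomial in $T^\alpha$. Property ii) follows from \eqref{eq:approx}.

For $B=A_i\oplus0$ or $B=0\oplus A_i$, we have $\|f_B(N)\|\le r(A_i)$, and all the eigenvalues of $B\oplus f_B(N)$ have modulus at most $r(A_i)$. Taking normalized traces in \eqref{eq:approx} gives $|p_B(0)|\le r(A_i)+\eta$. So the operator $p_B(Z)-p_B(0)I\in\cA_0(Z)$ is within $2r(A_i)+2\eta$ of $B\oplus0$. This proves iii).

Finally, let $T^0$ be the tuple with entries $X_j\oplus X_j\oplus N_j$, and put
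\[
\Delta=(w\otimes w)\oplus(w\otimes w)\oplus D_{(N_1,\dots,N_n)}.
\]
Then $\Delta\ge\iota w\otimes\iota w$ and $\|\Delta\|\le1+\|w\|^2$. Also,
\[
\Sigma_{T^0}(\Delta)=F\oplus F\oplus I,\qquad \Sigma_{T^0}(\iota w\otimes\iota w)=\iota F\iota^*.
\]
By Lemma \ref{lem:cont}, $T$ is stable and iv) holds, provided that $\eta$ is small enough in terms of $X$, $w$ and $\eps$.
\end{proof}

Combining the two propositions, we obtain the inductive step of our construction.

\begin{theorem}\label{thm:step}
Let $(\HH,Z,T,w,\Delta)$ be a block, with $T$ of length $n$, and put $G=\Sigma_T(\Delta)$. For every $\eps>0$ there is a block $(\HH\oplus\HH\oplus\cR,Z',T',\iota w,\Delta')$, with $T'$ of length greater than $n$, such that:
\begin{enumerate}[(a)]
\item $Z'$ links the two copies of $\HH$;
\item $\|T_j'-T_j\oplus T_j\oplus\la_jI\|\le\eps$ for $j\le n$;
\item $\dist(A\oplus B\oplus0,\cA_0(Z'))\le\eps\max\{\|A\|,\|B\|\}$ for all $A,B\in\cA_0(Z)$;
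\item $\|\Sigma_{T'}(\Delta')-G\oplus G\oplus I\|\le\eps$ and $\|\iota^*\Sigma_{T'}(\iota w\otimes\iota w)\iota-G\|\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=\dim\HH$, write $T_j=p_j(Z)$, and let $\eta>0$. The operators that have $d$ distinct eigenvalues and have $w$ as a cyclic vector are dense in $\cB(\HH)$, since each condition says that a non-zero polynomial in the matrix entries does not vanish. Take such an operator $\widetilde Z$ and put $\widetilde T_j=p_j(\widetilde Z)$. If $\widetilde Z$ is close enough to $Z$, then $\widetilde T$ is stable and, for $1\le i\le d$ and $j\le n$, the numbers
\[
\|\widetilde Z^i-Z^i\|,\quad r(\widetilde Z^i),\quad\|\widetilde T_j-T_j\|,\quad r(\widetilde T_j-\la_jI),\quad\|\Sigma_{\widetilde T}(\Delta)-G\|
\]
are all at most $\eta$.

Being cyclic, $w$ is the sum of a basis of eigenvectors of $\widetilde Z$. Apply Proposition \ref{prop:completion} to $\widetilde T$ and $\Delta$, with tolerance $\eta$. We get a tuple $X$ of length greater than $n$ on a space $\cE=\HH\oplus\cR_1$. It lies in one diagonal algebra together with the operators $A_i=\widetilde Z^i\oplus\rho(\widetilde Z^i)$. The values of $\rho$ are normal, so for $1\le i\le d$ and $j\le n$,
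\[
\|A_i-Z^i\oplus0\|\le\eta,\qquad\|X_j-T_j\oplus\la_jI\|\le\eta,\qquad\|\Sigma_X(w\otimes w)-G\oplus I\|\le2\eta .
\]
Moreover, $r(A_i)\le\eta$ and $r(X_j-\la_jI)\le\eta$.

Now apply Proposition \ref{prop:doubling} with tolerance $\eta$, and collect in $\cR$ all the summands other than the two copies of $\HH$. Property (a) follows from i). For $j\le n$ we have $\|N_j-\la_jI\|\le\eta$, so ii) gives (b) with $2\eta$ in place of $\eps$. Property iv) gives (d) with $3\eta$ in place of $\eps$.

By iii), the operators $Z^i\oplus0\oplus0$ and $0\oplus Z^i\oplus0$ are within $4\eta$ of $\cA_0(Z')$. There is a constant $c$, depending only on $Z$, such that every $A\in\cA_0(Z)$ can be written as $\sum_{i=1}^da_iZ^i$ with $\sum_i|a_i|\le c\|A\|$. Hence (c) holds with $8c\eta$ in place of $\eps$. It suffices to take $\eta$ small.
\end{proof}

\section{Maximal submodules of infinite codimension}\label{sec:main}

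Denote by $\mathfrak M$ the family of submodules of $H^2(\DD^\infty)$ of infinite codimension for which $S^\alpha$ is transitive for every $\alpha\ne0$. Each $\cM\in\mathfrak M$ is maximal, because a submodule $\cM'\supseteq\cM$ gives the $S_1$-invariant subspace $\cM'\ominus\cM$. The functions in $\cM$ have no common zero $\la\in\DD^\infty_2$, because $k_\la$ would be an eigenvector of $S_1^*$. The purpose of this section is to prove the following.

\begin{theorem}\label{thm:main}
The family $\mathfrak M$ is not empty. In particular, $H^2(\DD^\infty)$ has a maximal submodule of infinite codimension. Moreover, for every non-empty $\Lambda\subseteq\DD^\infty_2$ there is a sequence $\cM_k\in\mathfrak M$ such that $P_{\cM_k}\to P_{\cM_\Lambda}$ strongly.
\end{theorem}

In view of Lemma \ref{lem:model}, the main task is to construct a frame.

\begin{theorem}\label{thm:frame}
Let $0<\delta<1$, and let $(\HH_1,Z_1,T^{(1)},w,\Delta_1)$ be a block, with $T^{(1)}$ of length $n_1$, such that $\|\Sigma_{T^{(1)}}(\Delta_1)-I\|\le\delta/4$. Let $\cI\subset\N_0^{n_1}$ be finite. Then there are an infinite-dimensional Hilbert space $\HH\supset\HH_1$ and commuting operators $L_1,L_2,\dots\in\cB(\HH)$ such that:
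\begin{enumerate}[label=\roman*)]
\item $\{L^\alpha w:\alpha\in\N_0^{(\infty)}\}$ is a frame of $\HH$ with bounds $1-\delta$ and $1+\delta$;
\item $L^\alpha$ is transitive for every $\alpha\neq0$;
\item $\|L^\alpha w-(T^{(1)})^\alpha w\|\le\delta$ for every $\alpha\in\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The limit operators.} We apply Theorem \ref{thm:step} repeatedly, using a tolerance $\eps_k$ to pass from the $k$th block $(\HH_k,Z_k,T^{(k)},w_k,\Delta_k)$ to the next one. We require that $\eps_1\le\delta/8$ and $\eps_{k+1}\le\eps_k/2$. Further conditions are given below. The length $n_k$ of $T^{(k)}$ tends to infinity.

We identify $\HH_k$ with a subspace of $\HH_{k+1}=\HH_k\oplus\HH_k\oplus\cR_k$ by means of $\iota$, so that $w_k=w$ for all $k$. Let $\HH$ be the completion of $\bigcup_k\HH_k$, and write $P_k=P_{\HH_k}$.

For $A\in\cB(\HH_k)$, the operator $A\oplus A\oplus0$ extends $A$ to $\HH_{k+1}$, and its adjoint extends $A^*$. Iterating, we get an isometric, non-unital $*$-homomorphism $\Pi_k:\cB(\HH_k)\to\cB(\HH)$. The operator $\Pi_k(A)$ extends $A$ and commutes with $P_k$, and $\Pi_k(A)=\Pi_{k+1}(A\oplus A\oplus0)$. The map $\la I+A\mapsto\la I+\Pi_k(A)$, for $A\in\cA_0(Z_k)$, is a unital homomorphism on the polynomials in $Z_k$. Let $L^{(k)}_j$ be the image of $T_j^{(k)}$ under this map. It extends $T_j^{(k)}$ and has the same norm.

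Fix $j\le n_k$. Let $\la$ and $\la'$ be the eigenvalues of $T_j^{(k)}$ and $T_j^{(k+1)}$, and put $E=T_j^{(k+1)}-T_j^{(k)}\oplus T_j^{(k)}\oplus\la I$. By (b), $\|E\|\le\eps_k$. The normalized trace of $E$ is $\la'-\la$, so $|\la'-\la|\le\eps_k$. Since $\Pi_{k+1}(I)$ is an orthogonal projection, the operator
\[
L_j^{(k+1)}-L_j^{(k)}=\Pi_{k+1}(E)+(\la'-\la)\big(I-\Pi_{k+1}(I)\big)
\]
has norm at most $\eps_k$. Hence the norm limits $L_j=\lim_kL_j^{(k)}$ exist and commute, and
\begin{equation}\label{eq:close}
\|L_j-L_j^{(k)}\|\le2\eps_k,\qquad j\le n_k .
\end{equation}

\emph{Choice of the tolerances.} We choose $\eps_k$ once the $k$th block is known. By \eqref{eq:close}, given finitely many polynomials $p$ in $n_k$ variables, we can make the norms $\|p(L)-p(L^{(k)})\|$ as small as we like by taking $\eps_k$ small, whatever the later choices are. For $k=1$, this allows us to secure iii). We impose three more conditions.
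\begin{enumerate}[label=(C\arabic*)]
\item If $\alpha\in\N_0^{n_k}$, $0<|\alpha|\le k$ and $A\in\cA_0(Z_k)$, then there is a polynomial $q$ with $\|q(L^\alpha)-\Pi_k(A)\|\le\|A\|/k$.
\item If $k\ge2$ and $x\in\HH_{k-1}$, then $\sum_\alpha|\langle x,L^\alpha w\rangle|^2\ge(1-\delta)\|x\|^2$.
\item If $k\ge2$, then $c_k\eps_k\le1/16$, with $c_k$ defined below.
\end{enumerate}

Condition (C1) can be met because, by Definition \ref{def:block}, $\Pi_k(A)$ is a polynomial in $(L^{(k)})^\alpha$. By linearity, it is enough to deal with finitely many $\alpha$ and with a basis of $\cA_0(Z_k)$.

For (C2), put $G_k=\Sigma_{T^{(k)}}(\Delta_k)$. By (d) and induction,
\begin{equation}\label{eq:G}
\|G_k-I\|+\eps_k\le\delta/4+\eps_1+\dots+\eps_k\le\delta/2 .
\end{equation}
By the second part of (d), the compression of $\Sigma_{T^{(k)}}(w\otimes w)$ to $\HH_{k-1}$ is therefore at least $(1-\delta/2)I$. A finite partial sum of this series has compression at least $(1-3\delta/4)I$. This gives (C2) for small $\eps_k$.

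For (C3), let $\Omega_k$ be the compact set of vectors in $\HH_k=\HH_{k-1}\oplus\HH_{k-1}\oplus\cR_{k-1}$ of norm at most $2$ whose first two components both have norm at least $1/4$. By (a), the continuous function
\[
(x,y)\mapsto\max\{|\langle Ax,y\rangle|:A\in\cA_0(Z_k),\ \|A\|\le1\}
\]
is strictly positive on $\Omega_k\times\Omega_k$. We let $1/c_k$ be its minimum there. Thus, for all $x,y\in\Omega_k$, there is $A\in\cA_0(Z_k)$ with $\|A\|\le c_k$ and $\langle Ax,y\rangle=1$.

\emph{The frame property.} Let $x\in\HH$. Since $w\otimes w\le\Delta_k$, inequality \eqref{eq:G} gives
\[
\sum_{\alpha\in\N_0^{n_k}}|\langle x,(L^{(k)})^\alpha w\rangle|^2\le\langle G_kP_kx,P_kx\rangle\le(1+\delta)\|x\|^2 .
\]
We restrict the sum to a fixed finite set of indices and let $k\to\infty$. This proves the upper frame bound. The lower bound holds on the dense subspace $\bigcup_k\HH_k$ by (C2), and it extends to $\HH$ by continuity. So i) holds.

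\emph{Transitivity.} We follow the averaging argument of \cite{Cl}; see also \cite{Ta,KL}. Let $\alpha\neq0$, and let $x,y\in\HH$ be unit vectors. Fix $m\ge2$ such that $x_0=P_{m-1}x$ and $y_0=P_{m-1}y$ are within $1/8$ of $x$ and $y$. As vectors of $\HH_m$, both $x_0$ and $y_0$ have first and second components of norm at least $7/(8\sqrt2)>1/2$. So every vector of $\HH_m$ within $1/4$ of $x_0$ or $y_0$ belongs to $\Omega_m$.

Let $k>m$ and $\nu=2^{k-m}$. The space $\HH_k$ is the direct sum of $\nu$ copies of $\HH_m$ and a remainder, and $v\in\HH_m$ is identified with $\nu^{-1/2}(v,\dots,v,0)$. Write
\[
P_kx=\nu^{-1/2}(x_1,\dots,x_\nu,x'),\qquad P_ky=\nu^{-1/2}(y_1,\dots,y_\nu,y').
\]
Then $\nu^{-1}\sum_{i=1}^\nu\|x_i-x_0\|^2\le\|P_kx-x_0\|^2\le1/64$. Hence $\|x_i-x_0\|>1/4$ for at most $\nu/4$ indices, and the same holds for $y$. It follows that $x_i,y_i\in\Omega_m$ for at least $\nu/2$ indices $i$.

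For these indices, choose $A_i\in\cA_0(Z_m)$ with $\|A_i\|\le c_m$ and $\langle A_ix_i,y_i\rangle=1$. For the others, put $A_i=0$. The operator $A=A_1\oplus\dots\oplus A_\nu\oplus0$ satisfies
\[
\langle AP_kx,P_ky\rangle\ge1/2 .
\]
We claim that every operator of this form, with $A_i\in\cA_0(Z_m)$ and $\|A_i\|\le c$, satisfies
\begin{equation}\label{eq:tree}
\dist(A,\cA_0(Z_k))\le c\,(\kappa_k-1)\le4c\,\eps_m,\qquad\text{where }\kappa_k=\prod_{l=m}^{k-1}(1+\eps_l).
\end{equation}
The second inequality holds because $\kappa_k\le e^{2\eps_m}$. The first is trivial for $k=m$. To pass from $k$ to $k+1$, write the operator as $A_+\oplus A_-\oplus0$. Approximate $A_\pm$ within $c(\kappa_k-1)$ by $B_\pm\in\cA_0(Z_k)$, so that $\|B_\pm\|\le c\kappa_k$. Applying (c) to $B_+\oplus B_-\oplus0$ adds an error of at most $c\kappa_k\eps_k$, and the claim follows.

By \eqref{eq:tree} and (C3), there is $B\in\cA_0(Z_k)$ with $\|B-A\|\le1/4$. Thus $\|B\|\le c_m+1$ and $|\langle BP_kx,P_ky\rangle|\ge1/4$. For large $k$, condition (C1) applies to $\alpha$ and $B$, and it gives a polynomial $q$. Since $\Pi_k(B)$ commutes with $P_k$, we obtain
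\[
|\langle q(L^\alpha)x,y\rangle|\ge\frac14-(c_m+1)\Big(\|x-P_kx\|+\frac1k\Big).
\]
Here $m$ is fixed, so the right-hand side is positive for large $k$. This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\Lambda$ is finite and non-empty, and that its points have finitely many non-zero coordinates. Let $\cI\subset\N_0^{(\infty)}$ be finite and let $0<\delta<1$. Choose $n$ such that the elements of $\Lambda$ and $\cI$ are supported in the first $n$ coordinates.

Let $\cE=\cM_\Lambda^\perp$, which is spanned by the kernels $k_\la$, $\la\in\Lambda$. Let $X_1,\dots,X_n$ be the compressions to $\cE$ of the first $n$ shifts, and put $v=P_{\cE}1\neq0$. Since $X_j^*k_\la=\overline{\la_j}k_\la$, the tuple $X$ is stable and lies in a diagonal algebra. Also, $X^\alpha v=P_{\cE}z^\alpha$ and $\cE\subset H^2(\DD^n)$, so $\Sigma_X(v\otimes v)=I$.

Apply Proposition \ref{prop:doubling} to $X$ and $v$, with no operators $A_i$ and with a small tolerance. We get a block that satisfies the hypothesis of Theorem \ref{thm:frame}, with $w=\iota v$ and
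\[
\|(T^{(1)})^\alpha w-\iota P_{\cE}z^\alpha\|\le\delta,\qquad\alpha\in\cI .
\]
Let $L$ be given by Theorem \ref{thm:frame}, and let $\cN=\cM^\perp$ be the quotient module given by Lemma \ref{lem:model}. Transitivity is preserved by similarity, so $\cM\in\mathfrak M$. In particular, $\mathfrak M$ is not empty.

For $\alpha\in\cI$ we have $\|L^\alpha w-\iota P_{\cE}z^\alpha\|\le2\delta$. The estimate in Lemma \ref{lem:model} then gives
\[
|\langle P_{\cN}z^\alpha,z^\beta\rangle-\langle P_{\cE}z^\alpha,z^\beta\rangle|\le9\delta,\qquad\alpha,\beta\in\cI .
\]
As $\cI$ and $\delta$ are arbitrary, $P_{\cM_\Lambda}$ belongs to the closure of $\{P_{\cM}:\cM\in\mathfrak M\}$ in the weak operator topology.

Each kernel $k_\la$ is the norm limit of the kernels at the truncations of $\la$, and kernels at distinct points are linearly independent. So the same conclusion holds for every finite non-empty $\Lambda\subset\DD_2^\infty$. It then holds for every non-empty $\Lambda$, since $P_{\cM_\Lambda}$ is the strong limit of the projections given by the finite subsets of $\Lambda$. Finally, the weak operator topology is metrizable on bounded sets, and projections that converge weakly to a projection converge strongly.
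\end{proof}

The vectors $S^\alpha P_{\cN}1=P_{\cN}z^\alpha$ form a Parseval frame of any quotient module $\cN$. Hence we have the following.

\begin{corollary}
There are commuting contractions $S_1,S_2,\dots$ on an infinite-dimensional Hilbert space and a vector $w$ such that $\{S^\alpha w:\alpha\in\N_0^{(\infty)}\}$ is a Parseval frame and $S^\alpha$ is transitive for every $\alpha\neq0$.
\end{corollary}

Let $p_j$ be the $j$th prime, and associate with $\alpha$ the integer $n=\prod_jp_j^{\alpha_j}$. The map $z^\alpha\mapsto n^{-s}$ identifies $H^2(\DD^\infty)$ with the Hardy space of Dirichlet series, and the map $z^\alpha\mapsto\sqrt2\sin(\pi nx)$ identifies it with $L^2(0,1)$; see \cite{HLS}. If functions on $(0,1)$ are extended to be odd and $2$-periodic, multiplication by $z^\alpha$ becomes the dilation $f(x)\mapsto f(nx)$. Theorem \ref{thm:main} therefore has the following consequence.

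\begin{corollary}
There is a closed subspace $\cM\subset L^2(0,1)$ of infinite codimension, invariant under all the dilations $f(x)\mapsto f(nx)$, $n\in\N$, with the following property. For every $f\in L^2(0,1)\setminus\cM$ and every integer $n\ge2$, the subspace $\cM$ and the functions $f(n^kx)$, $k\ge0$, span a dense subspace of $L^2(0,1)$.
\end{corollary}

\begin{remark}\label{rem:final}
Our construction needs infinitely many variables. Let $\cN$ be a quotient module of $H^2(\DD^d)$ with $d<\infty$, and let $f\in\cN$. If $B$ is a contraction that commutes with $S_1,\dots,S_d$, then $\|(S_j^*)^kB^*f\|\le\|(S_j^*)^kf\|$, and the right-hand side tends to zero as $k\to\infty$. So the Taylor series of the functions $B^*f$ have uniformly small tails, and these functions form a relatively compact set.

The commutant of $L_1$ does not have this property. Take $m\ge2$, an operator $A_0\in\cA_0(Z_m)$ of norm one, and a unit vector $x\in\HH_m$ with $\|A_0^*x\|=1$. In \eqref{eq:tree}, let $A_i=A_0$ for $i\le\nu/2$ and $A_i=-A_0$ otherwise. Then $A^*x$ is a unit vector in $\HH_k\ominus\HH_{k-1}$, so these vectors are orthonormal as $k$ varies. By \eqref{eq:tree} and (C1), $\Pi_k(A)$ is within $1/4+2/k$ of a polynomial in $L_1$.

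Consequently, $L_1$ is not similar to any operator that commutes with the compressed shifts on a quotient module in finitely many variables. The maximal submodule problem for $2\le d<\infty$ remains open.
\end{remark}

\end{document}
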